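# Linear area-decreasing Runge–Kutta methods of every order for mean curvature flow and surface diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical parametric finite element schemes for geometric flows solve only linear systems and decrease the surface area for every time step, but they are first-order accurate in time. To our knowledge, these two properties have been combined only up to second order. We show that they can be combined at every order. Any explicit Runge–Kutta (RK) method with a positive-definite energy discriminant is converted into a linear scheme of the same order that decreases the original area unconditionally, and such RK methods exist for order $p$ with $O(p^4)$ stages. For surface diffusion and volume-preserving mean curvature flow, the enclosed volume is also conserved exactly. For mean curvature flow we prove an $O(\tau^p)$ error bound for the time discretization of smooth closed surfaces, and a fully discrete $O(\tau^p+h^2)$ bound for curves.

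## 1 Introduction

The energy discriminant of an explicit RK method was introduced by Fu, Tang and Yang [1] for the Allen–Cahn equation. They wrote the method in terms of the differences of consecutive stages, and bounded the change of energy by a quadratic form in these differences. If the matrix of this form is positive-definite, the energy decreases under a time-step restriction. Related criteria are known for convex splitting, implicit-explicit and exponential RK methods [2, 3, 4]. In these works the metric of the gradient flow and its stiff linear operator are fixed.

Our purpose is to carry this idea over to geometric flows, where both depend on the unknown surface. Let $\Gamma(t)$ be a closed curve ($d=1$) or surface ($d=2$) with parametrization $X$, mean curvature $H$ and outer normal velocity $v$. We consider mean curvature flow,
$$\partial_tX=\Delta_XX,\tag{1.1}$$
where $\Delta_X$ is the Laplace–Beltrami operator induced by $X$. We also consider surface diffusion and volume-preserving mean curvature flow,
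$$v=\Delta_XH,\qquad v=\overline H-H,\tag{1.2}$$
where $\overline H$ is the average of $H$. All three flows decrease the area $|\Gamma|$, and the flows (1.2) conserve the enclosed volume $V$.

The schemes of Dziuk [5], Bänsch, Morin and Nochetto [6], and Barrett, Garcke and Nürnberg (BGN) [7] are linear, unconditionally area-decreasing and of first order. Bao and Zhao [8] added exact volume conservation with a nonlinear scheme. Linear BDF schemes of higher order were proposed in [9], to our knowledge without a proof of area decay. Higher-order dissipative methods have been constructed in [10, 11, 12, 13], and by means of Lagrange multipliers or energy increments in [14, 15, 16]. In particular, Bao, Li and Wang [13] preserve both structures of (1.2) at arbitrary order. As far as we know, these methods require nonlinear equations for the new surface or for additional unknowns.

The closest result is that of Duan [17], whose scheme is linear, energy stable and free of multipliers. It is of second order, and may degenerate to first order in certain cases. For abstract gradient flows with a solution-dependent metric, stable schemes of orders two and three are given in [18].

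We construct linear, unconditionally area-decreasing schemes of every order for (1.1) and (1.2), with exact volume conservation for (1.2). The decay follows from an algebraic condition on the Butcher tableau, with no energy multiplier, line search or rejected step. For mean curvature flow, a stage of the $p$th-order scheme consists of $p$ solves with one matrix of Dziuk's type. Orders two, three and four need two, three and four stages.

Two rational filters are inserted into the increment form of [1]. The first removes the time-step restriction. It is a time-accurate and highly-stable explicit (TASE) operator of the kind used in [19, 20] for linear stability, applied here to the stage increments. The second compensates for the change of metric between stages.

Section 2 constructs RK methods of every order with positive-definite discriminant. Section 3 puts the discretized flows into a common form. Section 4 defines the schemes and proves the dissipation law. Error estimates are proved in Section 5, and Section 6 lists examples.

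## 2 The Butcher tableau and the energy discriminant

An explicit $s$-stage RK method for $\dot x=F(x)$ reads
$$x_0=x^n,\qquad x_i=x_0+\tau\sum_{j=1}^ia_{ij}F(x_{j-1})\quad(1\le i\le s),\qquad x^{n+1}=x_s.$$
Put $w_i=x_i-x_{i-1}$ and $B_{ij}=a_{ij}-a_{i-1,j}$, where $a_{ij}=0$ for $j>i$. If the lower triangular matrix $B$ is invertible and $\Phi=B^{-1}$, the method becomes
$$\sum_{j=1}^i\Phi_{ij}w_j=\tau F(x_{i-1}),\qquad1\le i\le s.\tag{2.1}$$
The *energy discriminant* of [1] is $\Delta_E=\frac12(\Phi+\Phi^T)$. It is defined and positive-definite exactly when $f^TBf>0$ for all $f\ne0$.

Our construction uses an Adams formula that is close to the forward Euler method.

**Lemma 1.** *Let $L_0,\dots,L_{p-1}$ be the Lagrange basis for the points $-10j^2$, $0\le j<p$, and let $\alpha_j=\int_0^1L_j$. Then $\sum_j\alpha_j=1$ and $\sum_{j\ge1}|\alpha_j|<1/5$.*

*Proof.* The first claim follows from $\sum_jL_j=1$. Put $q=p-1$. For $j\ge1$ and $0\le t\le1$,
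$$|L_j(t)|=\frac t{10j^2}\prod_{\substack{1\le k\le q\\k\ne j}}\frac{k^2+t/10}{|k^2-j^2|}\le\frac{t\,e^{\pi^2/60}}{10j^2}\cdot\frac{2\,(q!)^2}{(q-j)!\,(q+j)!}\le\frac{2t\,e^{\pi^2/60}}{10j^2}.$$
Hence $\sum_{j\ge1}|\alpha_j|\le\frac{\pi^2}{60}e^{\pi^2/60}<\frac15$. ∎

**Theorem 2.** *For every $p\ge2$ there is an explicit RK method of order at least $p$, with at most $300p^4$ stages, whose energy discriminant is positive-definite.*

*Proof.* We gain one order at a time, as in deferred correction [21]. Each correction is spread over a long interval, so that it changes the quadratic form only slightly. The step is normalized to unit length at the end, by dividing $B$ by a positive number.

*The method.* Let $N=20p^2$ and $J=15p$. Take $N$ equally spaced nodes in each of the blocks
$$I_0=[0,N),\qquad I_m=[2^{m-1}N,2^mN),\quad1\le m\le(p-1)J,$$
starting at the left endpoint. For a node $c$, let $\theta_c$ be the spacing of its block, $x_c$ its stage value, and $F_c=F(x_c)$. On $I_0$ take forward Euler steps. On the other blocks set
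$$x_{c+\theta_c}=x_c+\tau\theta_c\sum_{j=0}^{p-1}\alpha_jF_{c-10j^2\theta_c}+\tau\theta_cg_c.\tag{2.2}$$
For $c\in I_m$, the points $c-10j^2\theta_c$ are nodes of $I_{m-1}\cup I_m$.

Let $C_k=2^{(k-1)J}N$, so that the step ends at $C_p$. For $1\le k<p$, let $Z_k$ be the polynomial of degree less than $p$ that interpolates $F_c$ at the nodes $C_k(1+j/p)$, $0\le j<p$. Define
$$\ell_k=\int_0^{2C_k}Z_k(y)\,dy-\frac{x_{2C_k}-x_0}{\tau}.$$
Set $g_c=\ell_k/|I_{kJ}|$ on $I_{kJ}=[C_{k+1}/2,C_{k+1})$, and $g_c=0$ on all other blocks. Each $\ell_k$ is a fixed linear combination of earlier values $F_c$. We have therefore defined an explicit RK method with $N(1+(p-1)J)\le300p^4$ stages.

*Order.* Let $x(t)$ be the exact solution with $x(0)=x_0$, and put $\epsilon_c=x_c-x(c\tau)$. We claim that, for $1\le k\le p$,
$$\epsilon_{C_k}=O(\tau^{k+1}),\qquad\epsilon_c=O(\tau^k)\ \text{ on the block preceding }C_k.$$
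This holds for $k=1$. Assume it for some $k<p$.

If the stages used in the Adams part of (2.2) have errors $O(\tau^q)$ with $q\le p$, that part equals the exact increment up to $O(\tau^{q+1})$. Thus $\epsilon_c=O(\tau^{k+1})$ on $[C_k,2C_k]$. Consequently $Z_k(y)=\dot x(y\tau)+O(\tau^{k+1})$, and
$$\tau\ell_k=-\epsilon_{2C_k}+O(\tau^{k+2}).$$
Between $2C_k$ and $C_{k+1}$ the Adams formula uses only nodes $c\ge C_k$. The errors there remain $O(\tau^{k+1})$, and the Adams increments are exact up to $O(\tau^{k+2})$. Summation gives
$$\epsilon_{C_{k+1}}=\epsilon_{2C_k}+\tau\ell_k+O(\tau^{k+2})=O(\tau^{k+2}).$$
The claim follows, and $k=p$ gives order $p$.

*Positivity.* Write $B=\operatorname{diag}(\theta_c)(I+K)$. It suffices to show that $\|K\|<1$ in the norm $\|f\|^2=\sum_c\theta_cf_c^2$.

Under the map $c\mapsto c-10j^2\theta_c$, a node has at most one preimage in its own block and one in the next. The corresponding shift operator has norm at most $\sqrt3$. By Lemma 1, the Adams part of $K$ has norm at most $(1+\sqrt3)/5<0.55$.

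We show inductively that each correction contributes at most $1/(3p)$. If this holds for the earlier corrections, the rows of $K$ before $2C_k$ form an operator of norm less than one. The Lebesgue function of the interpolation defining $Z_k$ is bounded on $[0,2C_k]$ by $(4p)^{p-1}/(p-1)!\le11^p$. Its nodes have $\theta_c=C_k/N$. Hence the functional $\ell_k$ has norm at most
$$2C_k\,11^p\sqrt{N/C_k}+2\sqrt{2C_k}\le3\cdot11^p\sqrt{NC_k}.$$
Since $|I_{kJ}|=2^{J-1}C_k$, the squared norm of the $k$th correction is at most
$$9\cdot121^pN\,2^{1-J}\le360p^2\,256^{-p}\le(3p)^{-2}.$$
Thus $\|K\|<0.55+1/3<1$. ∎

## 3 Parametric finite elements for the geometric flows

We write each spatially discrete flow as
$$\dot x=F(x):=-G(x)^{-1}\nabla E(x)\tag{3.1}$$
on an open subset $U$ of a Euclidean space. Here $E$ is defined on the whole space and smooth on $U$, and $G$ is smooth, symmetric and positive-definite on $U$. We also find a smooth symmetric matrix $S(x)\ge0$ such that
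$$E(x+w)\le E(x)+\nabla E(x)\cdot w+\tfrac12w^TS(x)w\qquad\text{for all }x\in U\text{ and all }w.\tag{3.2}$$

### 3.1 Mean curvature flow

Fix a triangulation of a closed connected manifold of dimension $d\in\{1,2\}$. A vector $x$ of vertex positions in $\mathbb R^m$ defines a polygon or polyhedral surface $\Gamma[x]$. We call $x$ *nondegenerate* if all elements have positive measure.

Let $A(x)$ and $M(x)$ be the stiffness matrix and the lumped mass matrix of linear elements on $\Gamma[x]$. They act componentwise on vector-valued functions. Put
$$[y]_x^2=\frac{y^TA(x)y}{d\,|\Gamma[x]|}.$$
This seminorm vanishes exactly on translations, and $[x]_x=1$. The next inequality is classical; compare [6, 7].

**Lemma 3.** *For nondegenerate $x$ and all $y$,*
$$|\Gamma[y]|\le|\Gamma[x]|\,[y]_x^d\le|\Gamma[x]|+\tfrac12\big(y^TA(x)y-x^TA(x)x\big).$$

*Proof.* Let $\sigma_k$ be the singular values of the derivative of the piecewise affine map from $\Gamma[x]$ to $\Gamma[y]$. Then $|\Gamma[y]|=\int\prod_k\sigma_k$ and $y^TAy=\int\sum_k\sigma_k^2$. The first inequality follows from Cauchy–Schwarz for $d=1$, and from $2\sigma_1\sigma_2\le\sigma_1^2+\sigma_2^2$ for $d=2$. The second follows from $t^d\le1+\frac d2(t^2-1)$. ∎

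Equality holds at $y=x$, so $\nabla|\Gamma[x]|=A(x)x$. Dziuk's mass-lumped discretization $M\dot x=-Ax$ of (1.1) therefore satisfies (3.1)–(3.2) on the set of nondegenerate $x$, with
$$E=|\Gamma|,\qquad G=M,\qquad S=A.\tag{3.3}$$

### 3.2 Volume-conserving flows

Now let the manifold be oriented and $m=d+1$. The signed volume $V(y)$ is a translation-invariant homogeneous polynomial of degree $d+1$. With $c_1=4\pi$ and $c_2=6\sqrt\pi$,
$$c_d|V(y)|\le|\Gamma[y]|^{1+1/d}\qquad\text{for all }y.\tag{3.4}$$
Self-intersections are allowed here. Indeed, the winding number $\omega$ is integer-valued, has integral $V(y)$, and has total variation at most $|\Gamma[y]|$. So (3.4) follows from the sharp Sobolev inequality $c_d\int|\omega|^{1+1/d}\le(\int|D\omega|)^{1+1/d}$ [22].

Let $n_a=\partial V/\partial x_a$ be the weighted normal at the vertex $a$, so that $|n_a|\le M_{aa}$. For nodal scalars $H$ put $(\mathcal NH)_a=H_an_a$. The matrix $M^{\rm tan}=M-\mathcal NM^{-1}\mathcal N^T\ge0$ is a discrete tangential mass matrix. For a fixed $\varepsilon>0$ we discretize surface diffusion by
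$$\mathcal N^T\dot x=-AH,\qquad\mathcal NH=Ax+\varepsilon M^{\rm tan}\dot x.\tag{3.5}$$
This is the BGN discretization with a tangential friction, in the spirit of [23]. At the continuous level the friction affects only the parametrization.

Eliminating $H$ and using $\nabla V=\mathcal N\mathbf1$, we obtain the equivalent system
$$\nabla V\cdot\dot x=0,\qquad G_0\dot x+Ax\in\mathbb R\,\nabla V,\tag{3.6}$$
where $G_0=\mathcal N(A+\mathbf1\mathbf1^T)^{-1}\mathcal N^T+\varepsilon M^{\rm tan}$. This matrix is positive-definite, because $w^TG_0w=0$ forces $\mathcal N^Tw=0$ and then $w^TMw=0$. Volume-preserving mean curvature flow is (3.6) with $G_0=M$.

Let $U$ be the set of nondegenerate $x$ with $V(x)>0$. We use the isoperimetric quotient
$$Q(y)=c_d\max\{V(y),0\}\,|\Gamma[y]|^{-1-1/d},$$
with $Q=0$ when the area vanishes. Let $\bar x$ be the mean of the vertices, and put
$$\Lambda w=\frac{\nabla V\cdot w}{(d+1)V}\,(x-\bar x).$$
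By Euler's identity, $\Lambda$ is a projection onto the direction of dilation. Define
$$E=-Q,\qquad G=\frac{(d+1)Q}{d\,|\Gamma|}\Big((I-\Lambda)^TG_0(I-\Lambda)+\Lambda^TG_0\Lambda\Big),\qquad S=\frac{20}{d\,|\Gamma|}A.\tag{3.7}$$

**Lemma 4.** *With the choice (3.7), equation (3.1) is equivalent to (3.6), and (3.2) holds.*

*Proof.* Test $G\dot x=\nabla Q$ with $x-\bar x$. Since $Q$ is invariant under dilations, this gives $\Lambda\dot x=0$. For $w\perp\nabla V$ we have $\nabla Q\cdot w=-\frac{(d+1)Q}{d|\Gamma|}w^TAx$, so testing with $w$ gives $w^T(G_0\dot x+Ax)=0$. These test vectors span the whole space, which proves the equivalence.

For (3.2) we bound the volume by the Dirichlet integral, as in Wente [24]. Fix $x\in U$ and put
$$\widehat Q(y)=c_dV(y)\,|\Gamma[x]|^{-1-1/d}\,[y]_x^{-d-1}.$$
Lemma 3 and (3.4) give $|\widehat Q|\le1$ and $\widehat Q\le Q$. Moreover $\widehat Q(x)=Q(x)$, so the two functions have the same gradient at $x$.

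Modulo translations, write $w=ax+bu$, where $x,u$ are orthonormal for $[\cdot]_x$. Put $\zeta=a+\mathrm ib$ and $\rho=|\zeta|=[w]_x$. The function $f(\varphi)=\widehat Q(x\cos\varphi+u\sin\varphi)$ is a trigonometric polynomial of degree at most three with $|f|\le1$. Bernstein's inequality gives $|f'|\le3$ and $|f''|\le9$. Also $\nabla Q(x)\cdot w=f'(0)b$.

If $\rho\le1/2$, then $\varphi=\arg(1+\zeta)$ satisfies
$$|\varphi|\le\arcsin\rho\le\pi\rho/3,\qquad|\varphi-b|\le|\log(1+\zeta)-\zeta|\le\rho^2.$$
Therefore
$$Q(x+w)\ge f(\varphi)\ge f(0)+f'(0)b-(3+\pi^2/2)\rho^2.$$
If $\rho\ge1/2$, then
$$f(0)+f'(0)b-10\rho^2\le1+3\rho-10\rho^2\le0\le Q(x+w).$$
In both cases $Q(x+w)\ge Q(x)+\nabla Q(x)\cdot w-10\rho^2$, which is (3.2). ∎

## 4 The discrete area dissipation law

Fix an explicit RK method of order $p\ge2$ with positive-definite discriminant. Choose $\lambda,\delta>0$, depending only on the tableau, such that
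$$\Delta_E\ge\lambda I,\qquad(2\delta+\delta^2)\Big(\sum_{j<i}\Phi_{ij}^2\Big)^{1/2}\le\frac\lambda4.\tag{4.1}$$
Define
$$\psi(z)=1-\Big(\frac{pz}{1+pz}\Big)^p.$$
Then $\psi(z)=1+O(z^p)$. Since $t\le1-(1-t)^p\le pt$ on $[0,1]$, we have
$$\frac1{1+pz}\le\psi(z)\le1,\qquad z\psi(z)\le1\qquad(z\ge0).\tag{4.2}$$

At stage $i$, put $G_i=G(x_{i-1})$, $S_i=S(x_{i-1})$ and $r_i=G_1^{-1}G_i$. The two filters are
$$\Psi_i=\psi\Big(\frac\tau\lambda G_i^{-1}S_i\Big),\qquad T_i=\psi\Big(\frac{r_i+r_i^{-1}-2I}{\delta^2}\Big).$$
Both arguments are diagonalizable with nonnegative eigenvalues, and both depend only on surfaces already computed. Starting from $x_0=x^n$, the scheme is
$$\Phi_{ii}w_i=\Psi_i\Big(\tau F(x_{i-1})-T_i\sum_{j<i}\Phi_{ij}T_jw_j\Big),\qquad x_i=x_{i-1}+w_i,\qquad1\le i\le s.\tag{4.3}$$
For mean curvature flow we set $x^{n+1}=x_s$. For the volume-conserving flows we finish with the dilation
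$$x^{n+1}=\bar x_s+\big(V(x^n)/V(x_s)\big)^{1/(d+1)}(x_s-\bar x_s).\tag{4.4}$$

**Remark 1.** With $\kappa=p\tau/\lambda$ and $R_i=(G_i+\kappa S_i)^{-1}G_i$, we have $\Psi_i=I-(I-R_i)^p$. In the case (3.3), $T_i$ is diagonal, and a stage costs $p$ solves with the sparse positive-definite matrix $M+\kappa A$. In the case (3.7), applying $G_i$ and $T_i$ may require further linear solves.

Write $(u,v)_i=u^TG_iv$ and $|u|_i^2=(u,u)_i$. The next lemma shows that the discriminant remains positive however much the metric changes between stages.

**Lemma 5.** *For arbitrary symmetric positive-definite $G_1,\dots,G_k$, $k\le s$, and arbitrary vectors $w_i$,*
$$\sum_{i\le k}\Big(\Phi_{ii}|w_i|_i^2+\sum_{j<i}\Phi_{ij}(w_i,T_iT_jw_j)_i\Big)\ge\frac{3\lambda}4\sum_{i\le k}|w_i|_i^2.$$

*Proof.* Each $r_i$ is self-adjoint and positive for $(\cdot,\cdot)_1$, and $T_i$ is a function of $r_i$ with $0\le T_i\le I$. For a number $r>0$,
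$$|r^{\pm1/2}-1|^2\le r+r^{-1}-2.$$
Since $z\psi(z)^2\le1$ by (4.2), the operators $r_i^{\pm1/2}T_i-T_i$ have norm at most $\delta$ with respect to $|\cdot|_1$.

Put $z_i=r_i^{1/2}w_i$, so that $|z_i|_1=|w_i|_i$. Then
$$(w_i,T_iT_jw_j)_i=(r_i^{1/2}T_iz_i,\;r_j^{-1/2}T_jz_j)_1.$$
This differs from $(T_iz_i,T_jz_j)_1$ by at most $(2\delta+\delta^2)|z_i|_1|z_j|_1$. By Cauchy–Schwarz and (4.1), making this replacement in all terms costs at most $\frac\lambda4\sum|z_i|_1^2$. After the replacement the left-hand side equals
$$\sum_{i\le k}\Phi_{ii}\big(|z_i|_1^2-|T_iz_i|_1^2\big)+\sum_{i,j\le k}(\Delta_E)_{ij}(T_iz_i,T_jz_j)_1.$$
Because $\Phi_{ii}\ge\lambda$ and $\Delta_E\ge\lambda I$, this is at least $\lambda\sum|z_i|_1^2$. ∎

**Theorem 6.** *Assume (3.2) and (4.1), and let $\tau>0$ be arbitrary. If $x_0,\dots,x_{k-1}\in U$, then (4.3) determines $x_k$ uniquely, and*
$$E(x_k)\le E(x_0)-\frac\lambda{4\tau}\sum_{i\le k}(\Psi_i^{-1}w_i,w_i)_i\le E(x_0)-\frac\lambda{4\tau}\sum_{i\le k}|w_i|_i^2.\tag{4.5}$$

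*Proof.* The filters are well defined, so (4.3) is an explicit formula for $w_i$. The operator $G_i^{-1}S_i$ is self-adjoint and nonnegative for $(\cdot,\cdot)_i$. Put $q_i=(\Psi_i^{-1}w_i,w_i)_i$. By (4.2),
$$q_i\ge|w_i|_i^2,\qquad\tau w_i^TS_iw_i\le\lambda q_i.$$
Apply $\Psi_i^{-1}$ to (4.3) and take the inner product $(\cdot,\cdot)_i$ with $w_i$. This gives
$$\tau\nabla E(x_{i-1})\cdot w_i=-\Phi_{ii}q_i-\sum_{j<i}\Phi_{ij}(w_i,T_iT_jw_j)_i.$$
Insert this into (3.2), sum over $i\le k$, and use Lemma 5 and $\Phi_{ii}\ge\lambda$:
$$\begin{aligned}\tau\big(E(x_k)-E(x_0)\big)&\le-\sum\Phi_{ii}\big(q_i-|w_i|_i^2\big)-\frac{3\lambda}4\sum|w_i|_i^2+\frac\lambda2\sum q_i\\&\le-\frac\lambda2\sum q_i+\frac\lambda4\sum|w_i|_i^2\le-\frac\lambda4\sum q_i.\qquad∎\end{aligned}$$

**Theorem 7.** *Let the mesh and $\tau>0$ be arbitrary. Let $x^n\in U$, and suppose that $x_1,\dots,x_{s-1}$ are nondegenerate. For each of the three flows,*
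$$|\Gamma[x^{n+1}]|\le|\Gamma[x^n]|,$$
*with equality only if $x^n$ is an equilibrium of (3.1). For surface diffusion and volume-preserving mean curvature flow, also $V(x^{n+1})=V(x^n)$.*

*Proof.* For (3.3) the inequality is Theorem 6. For (3.7), Lemma 4 and Theorem 6 give successively $Q(x_k)\ge Q(x^n)>0$. Hence every stage has positive volume, and (4.4) is defined. The dilation restores the volume and leaves $Q$ unchanged, so the area does not increase. Equality forces $w_1=0$, and hence $F(x^n)=0$. ∎

**Remark 2.** Nondegeneracy is needed only to assemble the matrices of the next stage. The first-order schemes [5, 6, 7] need the same assumption.

## 5 Error estimates

### 5.1 A fixed mesh

**Proposition 8.** *For each of the three flows, let $x:[0,t_*]\to U$ solve (3.1), and let $x^0=x(0)$. For small $\tau$ all stages are nondegenerate, and $|x^n-x(n\tau)|\le C\tau^p$ for $n\tau\le t_*$.*

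*Proof.* Near the trajectory the step is a smooth function of $(x^n,\tau)$, equal to the identity at $\tau=0$. We have $w_i=O(\tau)$, $\Psi_i=I+O(\tau^p)$ and $T_i=I+O(\tau^{2p})$. Hence the stages of (4.3) and (2.1) differ by $O(\tau^{p+1})$. Since (3.6) conserves volume, the dilation factor in (4.4) is $1+O(\tau^{p+1})$. The step thus has local error $O(\tau^{p+1})$ and Lipschitz constant $1+O(\tau)$, and Gronwall's lemma applies. ∎

The constants in Proposition 8 may depend on the mesh. For mean curvature flow we now show that the order persists for the partial differential equation itself.

### 5.2 Smooth surfaces

Let $\mathcal M$ be a closed $d$-dimensional manifold. Let $X:\mathcal M\times[0,t_*]\to\mathbb R^m$ be a smooth family of immersions solving (1.1). The time-discrete scheme is (4.3) with
$$F(Y)=\Delta_YY,\qquad G_i^{-1}S_i=-\Delta_{X_{i-1}},$$
and with $r_i$ the ratio of the area elements of $X_{i-1}$ and $X_0$.

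Fix an even integer $l>d/2+2$ and a time $t$, and let $\tau\le1$. Write $\Delta=\Delta_{X(t)}$ and $\|f\|_k=\|(I-\Delta)^{k/2}f\|_{L^2(X(t))}$. Put
$$R_Y=(I-\kappa\Delta_Y)^{-1},\qquad\Psi_Y=I-(I-R_Y)^p,$$
and omit the subscript when $Y=X(t)$. Let $P$ be the normal projection of $X(t)$, and $\Pi=I-P$. For an operator $L$ put
$$\|L\|_*=\|L\|_{H^l\to H^l}+\tau\|L\|_{H^{l-2}\to H^l}.$$
All constants below are independent of $t$ and $\tau$.

**Lemma 9.** *(a) For $Y,Y'$ in a fixed small $H^l$-ball around $X(t)$,*
$$\|R_Y\|_*+\|\Psi_Y\|_*\le C,\qquad\|\Psi_Y-\Psi_{Y'}\|_*\le C\|Y-Y'\|_l.$$

*(b) The derivative $\mathcal J=F'(X(t))$ has the form*
$$\mathcal Je=\Delta(Pe)+\mathcal B_0(Pe)+\mathcal Ce,$$
*where $\mathcal B_0$ is a first-order operator with smooth coefficients and $\mathcal C$ is bounded on $H^l$.*

*(c) For every first-order operator $\mathcal B$ with smooth coefficients,*
$$\|\tau R\mathcal Bf\|_l\le C\big(\sqrt\tau\,\|(I-R)^{1/2}f\|_l+\tau\|f\|_l\big).$$

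*Proof.* (a) The spectral theorem gives $\|R\|_{H^{l-k}\to H^l}\le C\tau^{-k/2}$ for $k=0,1,2$. Since $H^{l-2}$ is an algebra, the map $Y\mapsto\Delta_Y\in\mathcal L(H^l,H^{l-2})$ is smooth, with bounded derivatives on a small ball. The bounds for $R_Y$ and for its differences follow from
$$R_Y=\big(I-\kappa R(\Delta_Y-\Delta)\big)^{-1}R,\qquad R_Y-R_{Y'}=\kappa R_Y(\Delta_Y-\Delta_{Y'})R_{Y'}.$$
They carry over to $\Psi_Y$, which is a polynomial in $R_Y$ without constant term.

(b) We have $F(Y\circ\chi)=F(Y)\circ\chi$ for diffeomorphisms $\chi$ of $\mathcal M$. Hence $\mathcal J(dX(\xi))=d(F(X))(\xi)$ for vector fields $\xi$, and $\mathcal C=\mathcal J\Pi$ has order zero. In coordinates $F(X)=g^{ab}P\,\partial_a\partial_bX$, where $g^{ab}$ and $P$ depend only on first derivatives. The principal part of $\mathcal J$ is therefore $P\Delta$. On normal fields, $P\Delta$ differs from $\Delta$ by the first-order operator $[P,\Delta]$.

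(c) Split $f=Rf+(I-R)f$. The two parts contribute at most $C\tau\|Rf\|_{l+1}$ and $C\sqrt\tau\|(I-R)f\|_l$. By the spectral theorem, both are bounded as claimed. ∎

**Theorem 10.** *Let $X^0=X(0)$. There are $\tau_0,C>0$ such that, for $\tau\le\tau_0$, all stages are immersions and*
$$\max_{n\tau\le t_*}\|X^n-X(n\tau)\|_{H^l}\le C\tau^p.$$

*Proof.* We reduce the problem to linear stability, following Strang [25]. As in the analysis of Dziuk's scheme in [26], we use the dissipation in the normal direction.

Let $t=n\tau$ and $e_0=X^n-X(t)$, and assume for the moment that $\|e_0\|_l\le\tau$.

*Step 1: linearization.* Let $X_i^*$ and $w_i^*$ be the stages and increments of the unfiltered method (2.1) started at $X(t)$. For small $\tau$ they are smooth in all variables, and $w_i^*=O(\tau)$ in every $C^k$. Their Taylor coefficients in $\tau$ are the usual combinations of elementary differentials of $F$. The order conditions [27] therefore give $X_s^*=X(t+\tau)+O(\tau^{p+1})$ in every $C^k$.

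Put $e_i=X_i-X_i^*$. We claim that, in $H^l$,
$$\Phi_{ii}(e_i-e_{i-1})=\Psi\Big(\tau\mathcal Je_{i-1}-\sum_{j<i}\Phi_{ij}(e_j-e_{j-1})\Big)+O(\tau\|e_0\|_l+\tau^{p+1}).\tag{5.1}$$
Suppose this holds before stage $i$. By Lemma 9(a), $\|e_j\|_l\le C(\|e_0\|_l+\tau^{p+1})$ for $j<i$. All earlier stages then lie within $C\tau$ of $X(t)$, and are immersions. Subtract (2.1), multiplied by $\Psi_i=\Psi_{X_{i-1}}$, from (4.3). The result is (5.1), by the following four estimates.

- We have $\|T_j-1\|_{l-2}\le C\tau^{2p}$ for $j\le i$. Dropping the factors $T_j$ thus costs $C\tau^{-1}\tau^{2p+1}\le C\tau^{p+1}$.
- With $Y=X_{i-1}^*$, we have $(I-\Psi_Y)w_i^*=R_Y^p(-\kappa\Delta_Y)^pw_i^*=O(\tau^{p+1})$. Also $(\Psi_i-\Psi_Y)w_i^*=O(\tau\|e_{i-1}\|_l)$.
- In $H^{l-2}$, $F(X_{i-1})-F(X_{i-1}^*)=\mathcal Je_{i-1}+O(\tau\|e_{i-1}\|_l)$, and $\tau\Psi_i$ is uniformly bounded from $H^{l-2}$ to $H^l$.
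- Finally, $\|\Psi_i-\Psi\|_*\le C\tau$.

*Step 2: comparison with the heat equation.* Let $u_0=Pe_0$, and define
$$\Phi_{ii}(u_i-u_{i-1})=\Psi\Big(\tau\Delta u_{i-1}-\sum_{j<i}\Phi_{ij}(u_j-u_{j-1})\Big).\tag{5.2}$$
Since $\kappa R\Delta=R-I$, each $u_i$ is a fixed polynomial in $R$ applied to $u_0$. Put $\eta=\|(I-R)^{1/2}u_0\|_l$, and write $f\simeq g$ if
$$\|f-g\|_l\le C\big(\sqrt\tau\,\eta+\tau\|e_0\|_l+\tau^{p+1}\big).$$
Lemma 9(c) gives $\tau R\mathcal BR^ku_0\simeq0$ for each fixed $k\ge0$ and each first-order $\mathcal B$. Since $\Pi u_0=0$ and $[\Pi,R]=\kappa R[\Pi,\Delta]R$, induction on $k$ gives $\Pi R^ku_0\simeq0$. Hence $\Pi u_i\simeq0$.

We claim that $e_i\simeq u_i+\Pi e_0$. This is an equality for $i=0$. If it holds before stage $i$, then $Pe_{i-1}\simeq u_{i-1}$. The operators $\tau\Psi\Delta$ and $\tau\Psi\mathcal B_0$ are uniformly bounded on $H^l$, so Lemma 9(b) and (c) give $\tau\Psi\mathcal Je_{i-1}\simeq\tau\Psi\Delta u_{i-1}$. Comparing (5.1) with (5.2) proves the claim. In particular,
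$$Pe_s\simeq u_s,\qquad\Pi e_s\simeq\Pi e_0.\tag{5.3}$$

*Step 3: dissipation.* On an eigenspace of $-\Delta$ with eigenvalue $\mu>0$, recursion (5.2) is the scheme (4.3) for $E(u)=\mu|u|^2/2$, $G=I$ and $S=\mu I$. Keep only the term $i=1$ in the first inequality of (4.5). With (4.2), this gives
$$|u_s|^2\le\Big(1-\frac{\lambda\tau\mu\,\psi(\tau\mu/\lambda)}{2\Phi_{11}^2}\Big)|u_0|^2\le\Big(1-\frac{c\,\kappa\mu}{1+\kappa\mu}\Big)|u_0|^2,\qquad c=\frac{\lambda^2}{2p\Phi_{11}^2}.$$
The bound is trivial for $\mu=0$. Summing over the eigenspaces yields
$$\|u_s\|_l^2\le\|u_0\|_l^2-c\eta^2.$$

Define $\mathcal E_t(e)=(\|Pe\|_l^2+\|\Pi e\|_l^2)^{1/2}$, which is uniformly equivalent to the $H^l$ norm. By (5.3) and Cauchy–Schwarz,
$$\begin{aligned}\mathcal E_t(e_s)&\le\big(\mathcal E_t(e_0)^2-c\eta^2\big)^{1/2}+C\sqrt\tau\,\eta+C\tau\,\mathcal E_t(e_0)+C\tau^{p+1}\\&\le(1+C'\tau)\,\mathcal E_t(e_0)+C\tau^{p+1}.\end{aligned}$$
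Since $l$ is even and $X$ is smooth, $\mathcal E_{t+\tau}\le(1+C\tau)\mathcal E_t$. Moreover $X^{n+1}-X(t+\tau)=e_s+O(\tau^{p+1})$. Gronwall's lemma gives the bound $C\tau^p$ as long as all previous errors are at most $\tau$. Because $p\ge2$, this assumption is recovered at every step when $\tau$ is small. ∎

### 5.3 Fully discrete curves

**Theorem 11.** *Let $\mathcal M=\mathbb R/\mathbb Z$ carry a uniform mesh of size $h$. Apply (4.3) with (3.3) and $x_a^0=X(ah,0)$. There are $\tau_0,c_0,C>0$, independent of $h$ and $\tau$, such that for $\tau\le\tau_0$ and $h^2\le c_0\tau$ all stages are nondegenerate and*
$$\max_{n\tau\le t_*}\max_a|x_a^n-X(ah,n\tau)|\le C(\tau^p+h^2).$$

*Proof.* We verify the ingredients of the preceding proof uniformly in $h$. Let $D^\pm$ be the one-sided difference quotients, $D_1=(D^++D^-)/2$ and $D_2=D^+D^-$. Put $\sigma_\pm=|D^\pm y|=|D_1y\pm\frac h2D_2y|$. Then
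$$\Delta_y^hf:=-M(y)^{-1}A(y)f=\frac{D_2f}{\sigma_+\sigma_-}-\frac{4\,(D_1y\cdot D_2y)\,D_1f}{\sigma_+\sigma_-(\sigma_++\sigma_-)^2}.\tag{5.4}$$
For smooth $y$ the coefficients are smooth and even in $h$. They differ from those of $\Delta_y$ by $O(h^2)$ in every $C^k$.

Let $H_h^k$ have the norm $\sum_{j\le k}\|(D^+)^jf\|_{L_h^2}$. For $k\ge1$ these spaces are algebras embedded in $L^\infty$, uniformly in $h$. By (5.4), the map $y\mapsto\Delta_y^h\in\mathcal L(H_h^l,H_h^{l-2})$ is uniformly smooth near $X(t)$.

The operator $\Delta^h=\Delta_{X(t)}^h$ is self-adjoint and nonpositive for the lumped inner product. The norms $\|(I-\Delta^h)^{k/2}f\|$ are uniformly equivalent to the $H_h^k$ norms. For $k=0,1$ this follows by summation by parts. For larger $k$ it follows inductively, by solving (5.4) for $D_2f$. Hence Lemma 9(a) and (c) hold, where first-order operators now mean combinations of $I,D^+,D^-$ with smooth coefficients. The commutator $[P,\Delta^h]$ is such an operator.

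For Lemma 9(b), linearize $y\mapsto\Delta_y^hy$ at $X(t)$ using (5.4). The result is $\mathcal J$ with $\partial,\partial^2$ replaced by $D_1,D_2$, up to $h^2$ times a difference operator of order at most two with smooth coefficients. The product rules for $D_1(Pe)$ and $D_2(Pe)$ hold up to remainders of the same kind. By the inverse inequality these remainders are uniformly bounded on $H_h^l$, so they can be included in $\mathcal C$.

Finally, the nodal values of $X_i^*$ satisfy the spatially discrete form of (2.1) with defect $O(\tau h^2)$ in $H_h^l$. Steps 1–3 therefore apply with $\tau^{p+1}$ replaced by $\tau(\tau^p+h^2)$. The induction closes when $C(\tau^p+h^2)\le\tau$, which holds for small $\tau_0$ and $c_0$. ∎

**Remark 3.** The condition $h^2\le c_0\tau$ bounds the step from below, and it admits the balanced choice $h^2=\tau^p$. We do not prove mesh-uniform error bounds for polyhedral surfaces or for the flows (1.2). The case $\varepsilon=0$ of (3.5) is also not covered, because its metric is singular.

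## 6 Some area-decreasing RK methods

All tableaux below are classical, and the first two discriminants were computed in [1]. The listed parameters satisfy (4.1), so the results of Sections 4 and 5 apply. Neither these parameters nor the stage count in Theorem 2 has been optimized.

### 6.1 An RK2 with two stages

Heun's method has
$$\begin{array}{c|cc}0&&\\1&1&\\\hline&\frac12&\frac12\end{array}\qquad\Phi=\begin{pmatrix}1&0\\1&2\end{pmatrix}.$$
The eigenvalues of $\Delta_E$ are $(3\pm\sqrt2)/2$. We may take $\lambda=3/4$ and $\delta=1/12$.

### 6.2 An RK3 with three stages

The third-order method of Shu and Osher has
$$\begin{array}{c|ccc}0&&&\\1&1&&\\\frac12&\frac14&\frac14&\\\hline&\frac16&\frac16&\frac23\end{array}\qquad\Phi=\begin{pmatrix}1&0&0\\3&4&0\\\frac12&\frac12&\frac32\end{pmatrix}.$$
Gaussian elimination on $\Delta_E-\frac13I$ gives the positive pivots $\frac23,\frac7{24},\frac{31}{42}$. Since $\sum_{j<i}\Phi_{ij}^2=19/2$, we may take $\lambda=1/3$ and $\delta=1/80$.

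### 6.3 An RK4 with four stages

The following member of Kutta's fourth-order family has
$$\begin{array}{c|cccc}0&&&&\\\frac12&\frac12&&&\\\frac12&-\frac12&1&&\\1&0&\frac12&\frac12&\\\hline&\frac16&\frac12&\frac16&\frac16\end{array}\qquad\Phi=\begin{pmatrix}2&0&0&0\\2&1&0&0\\0&1&2&0\\-2&2&4&6\end{pmatrix}.$$
The pivots of $\Delta_E$ are $2,\frac12,\frac32,\frac56$. Those of $\Delta_E-\frac1{20}I$ exceed $1.9,\ 0.43,\ 1.3,\ 0.14$, respectively. Since $\sum_{j<i}\Phi_{ij}^2=29$, we may take $\lambda=1/20$ and $\delta=10^{-3}$. For mean curvature flow this gives a fourth-order, unconditionally area-decreasing scheme with four sparse factorizations per step.

## References

1. Z. Fu, T. Tang, J. Yang, Energy plus maximum bound preserving Runge–Kutta methods for the Allen–Cahn equation, J. Sci. Comput. 92 (2022).
2. J. Shin, H. G. Lee, J.-Y. Lee, Unconditionally stable methods for gradient flow using convex splitting Runge–Kutta scheme, J. Comput. Phys. 347 (2017).
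3. Z. Fu, T. Tang, J. Yang, Energy diminishing implicit-explicit Runge–Kutta methods for gradient flows, arXiv:2203.06034.
4. Z. Fu, J. Shen, J. Yang, Higher-order energy-decreasing exponential time differencing Runge–Kutta methods for gradient flows, arXiv:2402.15142.
5. G. Dziuk, An algorithm for evolutionary surfaces, Numer. Math. 58 (1991).
6. E. Bänsch, P. Morin, R. H. Nochetto, A finite element method for surface diffusion: the parametric case, J. Comput. Phys. 203 (2005).
7. J. W. Barrett, H. Garcke, R. Nürnberg, On the parametric finite element approximation of evolving hypersurfaces in $\mathbb R^3$, J. Comput. Phys. 227 (2008).
8. W. Bao, Q. Zhao, A structure-preserving parametric finite element method for surface diffusion, SIAM J. Numer. Anal. 59 (2021).
9. W. Jiang, C. Su, G. Zhang, Stable BDF time discretization of BGN-based parametric finite element methods for geometric flows, arXiv:2402.03641.
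10. B. Duan, B. Li, Z. Zhang, High-order fully discrete energy diminishing evolving surface finite element methods for a class of geometric curvature flows, Ann. Appl. Math. 37 (2021).
11. B. Duan, Z. Yang, A second-order structure-preserving parametric FEM for surface evolution, arXiv:2606.08293.
12. S. Ma, Q. Rao, High-order energy-stable BGN parametric finite element methods for geometric flows, arXiv:2608.29877.
13. W. Bao, Y. Li, D. Wang, Arbitrarily high-order structure-preserving parametric finite element methods for geometric PDEs via local pullback flow maps, arXiv:2610.04389.
14. H. Garcke, W. Jiang, C. Su, G. Zhang, Structure-preserving parametric finite element method for surface diffusion based on Lagrange multiplier approaches, SIAM J. Sci. Comput. 47 (2025).
15. B. Kovács, B. Li, C. Lubich, Structure-preserving Lagrange-multiplier methods for mean curvature flow and their error bounds, arXiv:2607.14787.
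16. Z. Pan, W. Jiang, J. Jia, Energy-dissipative, high-order BDF schemes for simulating geometric flows via energy increments, arXiv:2611.01593.
17. B. Duan, Surface evolution under conformal map and linearized energy-stable parametric finite element methods, arXiv:2611.15323.
18. A. Zaitzeff, S. Esedoğlu, K. Garikipati, High order, semi-implicit, energy stable schemes for gradient flows, J. Comput. Phys. 447 (2021).
19. M. Bassenne, L. Fu, A. Mani, Time-accurate and highly-stable explicit operators for stiff differential equations, J. Comput. Phys. 424 (2021).
20. M. Calvo, L. Fu, J. I. Montijano, L. Rández, Singly TASE operators for the numerical solution of stiff differential equations by explicit Runge–Kutta schemes, J. Sci. Comput. 96 (2023).
21. A. Dutt, L. Greengard, V. Rokhlin, Spectral deferred correction methods for ordinary differential equations, BIT 40 (2000).
22. H. Federer, W. H. Fleming, Normal and integral currents, Ann. of Math. 72 (1960).
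23. C. M. Elliott, H. Fritz, On approximations of the curve shortening flow and of the mean curvature flow based on the DeTurck trick, IMA J. Numer. Anal. 37 (2017).
24. H. C. Wente, An existence theorem for surfaces of constant mean curvature, J. Math. Anal. Appl. 26 (1969).
25. G. Strang, Accurate partial difference methods II. Non-linear problems, Numer. Math. 6 (1964).
26. B. Li, Convergence of Dziuk's linearly implicit parametric finite element method for curve shortening flow, SIAM J. Numer. Anal. 58 (2020).
27. E. Hairer, S. P. Nørsett, G. Wanner, *Solving Ordinary Differential Equations I*, 2nd ed., Springer, 1993.
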